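# A short construction of a large convex set in A + A + A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mazhar's constructive Gaussian convexification theorem. A greedy procedure adds one affine function at a time to a maximum, and one application of the Cauchy–Schwarz inequality gives the bound that makes it stop. The proof does not use the three-Gaussians theorem of Hua, Song and Tudose, convex order, minimax or Hahn–Banach duality, Caffarelli's contraction theorem, or the S-inequality. It also gives a stronger result: no dilation is needed. For example, if $A$ is closed and has Gaussian measure at least $7/8$, we construct a polytope of measure greater than $3/4$ inside $A+A+A$ itself.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$ and $B$ the closed Euclidean unit ball. Let $\Phi$ be the standard normal distribution function, and put $a_0=\Phi^{-1}(3/4)$. A set $K$ is *symmetric* if $K=-K$. For a function $f$ on $\mathbb R^n$, the symbols $\mathbb Ef$ and $\operatorname{Var}f$ refer to $\gamma$.

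### Known results

Talagrand [T95] asked whether a bounded number of Minkowski sums of a set of large Gaussian measure must contain a convex set of large Gaussian measure. Building on work of Song [So], Hua, Song and Tudose [HST] proved that the answer is yes. Their proof is by contradiction. Talagrand [T26, Problem 2.3] then asked for a construction: given a closed set $A$ with $\gamma(A)\ge7/8$, construct a convex subset of $5(A+A+A)$ of measure at least $3/4$. Mazhar answered this with the main theorem of [M].

**Theorem A** ([M, Theorem 1.3]).

1. *Let $S$ be compact and symmetric with $\gamma(S)>2/3$. For every $\lambda>1$ one can construct a symmetric polytope $K_\lambda\subset\lambda(S+S+S)$ with $\gamma(K_\lambda)\ge1/2$. Moreover, $S+S+S$ contains a compact symmetric convex set of measure at least $1/2$.*
2. *Let $A$ be closed with $\gamma(A)\ge7/8$. For every $\Lambda>1$ and $0<p<2\Phi(\Lambda a_0)-1$ one can construct a symmetric polytope in $\Lambda(A+A+A)$ of measure at least $p$.*

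*The construction uses finitely many compact finite-dimensional optimization problems, followed by one finite-dimensional convex minimization problem.*

Mazhar also proved the existence statement in part 1 without symmetry [M, Theorem 1.2]. Ercan [Er] extended it to three different sets and to Banach spaces.

To my knowledge, all previous proofs, even of existence, go through convex order. The proof of Theorem A has five stages.

1. Caffarelli's contraction theorem and Itô's formula show that a centred vector with a log-concave density relative to $\gamma$ is a sum of two standard Gaussian vectors [So, HST].
2. Strassen's theorem, an entropy maximization over martingale couplings and a passage to weak limits give the three-Gaussians theorem: a vector dominated by $\gamma$ in convex order is a sum of three standard Gaussian vectors [HST].
3. A separation argument turns this into a convex function with small mean that is large at finitely many prescribed points [M].
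4. A slope bound, a grid and a convex program extend this to all points outside the dilated sum. Blaschke's selection theorem then removes the dilation, nonconstructively [M].
5. Kwapień's inequality and the S-inequality [LO] give the measure estimates.

### What is new

We prove the following strengthening of Theorem A.

**Theorem 1.**

**(a)** *Let $S$ be compact with $\gamma(S)>2/3$. One can construct a polytope $K\subset S+S+S$ with $0\in K$ and $\gamma(K)\ge1/2$, which is symmetric if $S$ is.*

**(b)** *Let $A$ be closed with $\gamma(A)\ge7/8$. One can construct a polytope $P\subset A+A+A$ with $\gamma(P)>3/4$. The symmetric polytope $C=P\cap(-P)$ satisfies*
$$\gamma(\Lambda C)\ge2\Phi(\Lambda a_0)-1\qquad\text{for every }\Lambda\ge1 .$$

*The construction uses finitely many compact finite-dimensional optimization problems.*

Theorem A follows by taking $K_\lambda=\lambda K\supset K$ in part 1, and $\Lambda C$ in part 2. As in [M], a construction may evaluate Gaussian integrals and solve its optimization problems exactly. No efficiency is claimed.

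Part (a) answers the question in the last section of [M], whether a finite procedure can work without first enlarging the triple sum. Part (b) solves Talagrand's problem with dilation $1$, where [M] needs a dilation greater than $1.7055\ldots$.

The main point is the proof. Stages 2–4 are replaced by one elementary argument (Lemma 3 and Section 3), based on the following observation.

> If $g$ is convex and $\ell$ is affine, then the increment $\max(g,\ell)-g=(\ell-g)_+$ is log-concave. If we fix $\ell(x)>g(x)$ and choose the slope of $\ell$ by least squares, then the Gaussian barycentre of this increment is exactly $x$.

This lets us treat one point at a time, so no martingale coupling of prescribed laws has to be found and no duality is needed.

We keep three ideas from earlier work. The use of log-concave densities with prescribed barycentres comes from [HST]. The slope bound and the use of Kwapień's inequality come from [M]. The statement of stage 1 is also kept, and we prove it in full without Caffarelli's theorem.

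### Tools

We use Itô's formula, Girsanov's theorem and Lévy's characterization of Brownian motion [RY], and three classical inequalities.

* **Prékopa** [P]. The convolution of a log-concave function with a Gaussian density, when finite, is log-concave.
* **Kwapień** [K]. If $g:\mathbb R^n\to\mathbb R$ is convex and $\gamma$-integrable, then $\gamma(g\le\mathbb Eg)\ge1/2$.
* **Gaussian isoperimetry** [Bo, ST]. If $E$ is closed and $\gamma(E)\ge\Phi(a)$, then $\gamma(E+rB)\ge\Phi(a+r)$ for all $r\ge0$.

The last two enter only in the final measure estimates. Neither is needed for the polytope $P$ that solves Talagrand's problem.

## 2. Two lemmas on barycentres

Call $\rho:\mathbb R^n\to[0,\infty)$ a *weight centred at $x$* if it is continuous, log-concave, not identically zero, of at most linear growth, and
$$\int(y-x)\rho(y)\,d\gamma(y)=0 .$$

**Lemma 2.** *Let $S$ be a Borel set and $\alpha=\gamma(S^c)$. If $\rho$ is a weight centred at a point $x\notin S+S+S$, then*
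$$\mathbb E[\rho\mathbf 1_S]\le2\alpha\,\mathbb E\rho .$$

The coupling (1) below is known [HST, Section 2]. We obtain it from the standard bound for the Föllmer process (see [EM]) and a device of Maurey (see [EL, Proposition 8]). It is remarked in [HST] that a stochastic proof of this kind should be possible.

*Proof.* Normalize so that $\mathbb E\rho=1$. It suffices to find random vectors $Y,G_+,G_-$ on one probability space with
$$Y\sim\rho\,d\gamma,\qquad G_\pm\sim\gamma,\qquad Y+G_++G_-=x. \tag{1}$$
Indeed, $Y\in S$ then forces $G_+\notin S$ or $G_-\notin S$, and this has probability at most $2\alpha$.

Let $p_s$ be the density of $N(0,sI)$. For $0\le t<1$ put
$$h(t,y)=\int\rho(z)\,p_{1-t}(z-y)\,dz .$$
This function is smooth and positive, and it is log-concave in $y$ by Prékopa's theorem. Let $M(t,y)$ and $\Sigma(t,y)$ be the mean and covariance matrix of the probability density $z\mapsto\rho(z)p_{1-t}(z-y)/h(t,y)$. Differentiating in $y$ under the integral sign gives
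$$M=y+(1-t)\nabla\log h,\qquad \nabla M=\frac{\Sigma}{1-t}.$$
The first identity gives $\nabla M\preceq I$, and the second gives $\nabla M\succeq0$.

Let $X$ and $W'$ be independent standard Brownian motions in $\mathbb R^n$ under a probability $\mathbb P$, with joint filtration $(\mathcal F_t)$. We work under $d\mathbb Q=\rho(X_1)\,d\mathbb P$. Then $Y=X_1$ has law $\rho\,d\gamma$, and Bayes' formula gives
$$\mathbb E_{\mathbb Q}[Y\mid\mathcal F_t]=M(t,X_t)\qquad(t<1).$$
The density of $\mathbb Q$ on $\mathcal F_t$ is $h(t,X_t)>0$. By Girsanov's theorem,
$$W_t=X_t-\int_0^t\nabla\log h(s,X_s)\,ds$$
and $W'_t$ are independent $\mathbb Q$-Brownian motions on $[0,1)$.

The process $M(t,X_t)$ is a martingale starting at $x$, so its Itô expansion has no drift term. It converges to $Y$ as $t\uparrow1$ by martingale convergence, because $Y=\lim_{t\uparrow1}X_t$. Hence
$$Y=x+\int_0^1\Gamma_t\,dW_t,\qquad\Gamma_t=\nabla M(t,X_t),\qquad0\preceq\Gamma_t\preceq I .$$
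Put
$$G_\pm=-\frac12\int_0^1\Gamma_t\,dW_t\ \pm\int_0^1\Big(I-\frac14\Gamma_t^2\Big)^{1/2}dW'_t .$$
Each of $G_\pm$ is the endpoint of a continuous martingale starting at $0$ with quadratic covariation $tI$. By Lévy's characterization, each has law $\gamma$. Their sum is $x-Y$, which proves (1). ∎

**Lemma 3.** *Let $g:\mathbb R^n\to\mathbb R$ be convex, let $x\in\mathbb R^n$, and let $b>g(x)$. For $u\in\mathbb R^n$ put*
$$\ell_u(y)=b+\langle u,y-x\rangle,\qquad J(u)=\mathbb E\big[(\ell_u-g)_+^2\big].$$
*Then $J$ is convex and has compact sublevel sets. If $u$ minimizes $J$, then $\rho=(\ell_u-g)_+$ is a weight centred at $x$. In particular,*
$$\mathbb E[\rho\,\ell_u]=b\,\mathbb E\rho. \tag{2}$$

*Proof.* Since $g$ has an affine minorant, $(\ell_u-g)_+$ has at most linear growth, locally uniformly in $u$. The function $s\mapsto s_+^2$ is convex and continuously differentiable. So $J$ is finite, convex and differentiable, with
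$$\nabla J(u)=2\int(y-x)\,(\ell_u-g)_+(y)\,d\gamma(y).$$

Suppose $|u_j|\to\infty$ and $u_j/|u_j|\to e$. Then $\ell_{u_j}\to\infty$ on the half-space $\{y:\langle e,y-x\rangle>0\}$, so $J(u_j)\to\infty$ by Fatou's lemma. Thus the sublevel sets are compact and a minimizer exists.

At a minimizer, $\nabla J(u)=0$ is exactly the centring condition. The function $\rho$ is continuous and log-concave because it is the positive part of a finite concave function. Finally, $\rho(x)=b-g(x)>0$. ∎

## 3. The construction

Let $S$ be compact with $\alpha=\gamma(S^c)<1/3$. Note that $\alpha>0$. Put $D=S+S+S$, and fix $R$ with $|y|<R$ for all $y\in D$.

Start with $g_0=0$. For $k=0,1,2,\dots$, write
$$m_k=\mathbb Eg_k,\qquad P_k=\{g_k\le m_k+\tfrac34\},$$
and perform the following round.

> **Test.** Choose $x_k$ maximizing $\operatorname{dist}(\cdot,D)$ on $P_k\cap RB$. If the maximum is $0$, stop and output $g=g_k$ and $P=P_k$.
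>
> **Update.** Otherwise, among affine functions $\ell$ with $\ell(x_k)=m_k+1$, choose $\ell_k$ minimizing $\mathbb E[(\ell-g_k)_+^2]$. Put $g_{k+1}=\max(g_k,\ell_k)$.

Each $g_k=\max(0,\ell_0,\dots,\ell_{k-1})$ is nonnegative and convex. Each $P_k$ is a polyhedron, and it contains $0$ by Jensen's inequality. So the test maximizes a continuous function on a nonempty compact set.

The update is the problem of Lemma 3, since $g_k(x_k)<m_k+1$. It is a convex minimization in $n$ variables over the compact set $\{J\le J(0)\}$. Thus both steps are compact finite-dimensional optimization problems. They are chosen adaptively, and no final convex program is needed.

**Proposition 4.** *The procedure stops after finitely many rounds. Its output $P$ is a polytope with $0\in P\subset S+S+S$, and*
$$\gamma(P^c)\le\alpha+\frac{2\alpha\tau}{\tau+3/4},\qquad\text{where }\ \tau=\frac{2\alpha(1-\alpha)}{(1-3\alpha)^2}. \tag{3}$$

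The proof follows the pattern of Novikoff's analysis of the perceptron [N]: a correlation grows at least linearly, while a norm grows at most like a square root.

*Proof.* **The means are bounded.** In a round that does not stop, put
$$\rho_k=g_{k+1}-g_k=(\ell_k-g_k)_+ .$$
By Lemma 3, this is a weight centred at $x_k\notin D$. Lemma 2 gives $\mathbb E[\rho_k\mathbf 1_S]\le2\alpha\,\mathbb E\rho_k$. Summing over the rounds, for every $g_k$ that is constructed we get
$$\mathbb E[g_k\mathbf 1_S]\le2\alpha m_k. \tag{4}$$

Next, $g_{k+1}^2-g_k^2=2\rho_k\ell_k-\rho_k^2$. By (2),
$$\mathbb Eg_{k+1}^2-\mathbb Eg_k^2\le2(m_k+1)(m_{k+1}-m_k)\le(m_{k+1}+1)^2-(m_k+1)^2 .$$
Summing gives $\mathbb Eg_k^2\le m_k^2+2m_k$, that is,
$$\operatorname{Var}g_k\le2m_k. \tag{5}$$

By (4), the Cauchy–Schwarz inequality and (5),
$$(1-3\alpha)m_k\le\mathbb E[g_k\mathbf 1_{S^c}]-\alpha m_k=\operatorname{Cov}(g_k,\mathbf 1_{S^c})\le\sqrt{2m_k\,\alpha(1-\alpha)} .$$
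Therefore $m_k\le\tau$.

**The procedure stops.** Let $u_k$ be the gradient of $\ell_k$, and put $\beta=\int_R^\infty(s-R)\,d\Phi(s)>0$. Since $|x_k|\le R$, we have $g_{k+1}(y)\ge(\langle u_k,y\rangle-R|u_k|)_+$. Integrating gives $\tau\ge\beta|u_k|$. So every $\ell_k$ is $L$-Lipschitz, where $L=\tau/\beta$.

If $j<k$ are two rounds, then
$$m_j+1-L|x_k-x_j|\le\ell_j(x_k)\le g_k(x_k)\le m_k+\tfrac34 .$$
Hence $|m_k-m_j|+L|x_k-x_j|\ge1/4$. The points $(m_k,x_k)$ are therefore uniformly separated in the compact set $[0,\tau]\times RB$, so there are finitely many of them. (A volume comparison bounds their number by $(1+8\tau+8LR)^{n+1}$.)

**The output lies in $D$.** The set $D$ is closed, so the stopping rule gives $P\cap RB\subset D$. In particular, $P$ has no point of norm $R$. Since $P$ is convex and contains $0$, it lies in $RB$. Thus $P\subset D$, and $P$ is a polytope.

**The output is large.** Write $m=\mathbb Eg\le\tau$. Since $g\ge0$ everywhere and $g>m+3/4$ outside $P$, inequality (4) gives
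$$\gamma(S\setminus P)\le\frac{2\alpha m}{m+3/4}\le\frac{2\alpha\tau}{\tau+3/4}.$$
Adding $\gamma(S^c)=\alpha$ proves (3). ∎

## 4. Proof of Theorem 1

**(a)** Run the procedure on $S$. Kwapień's inequality gives $\gamma(P)\ge1/2$, so $K=P$ works when symmetry is not required.

If $S$ is symmetric, put
$$\tilde g(y)=\tfrac12\big(g(y)+g(-y)\big),\qquad K=\{\tilde g\le\mathbb Eg\}.$$
The function $\tilde g$ is even, is a maximum of finitely many affine functions, and has the same mean as $g$. So $K$ is a symmetric polyhedron containing $0$, and $\gamma(K)\ge1/2$ by Kwapień's inequality. If $y\in K$, then $g(y)\le\mathbb Eg$ or $g(-y)\le\mathbb Eg$. Hence
$$K\subset P\cup(-P)\subset S+S+S .$$
In particular, $K$ is bounded and is a polytope.

**(b)** Run the procedure on the compact set $S=A\cap\sqrt{200n}\,B$. By Markov's inequality, $\alpha\le\frac18+\frac1{200}=0.13$. Since $\tau$ increases with $\alpha$,
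$$\tau\le\frac{2\cdot0.13\cdot0.87}{0.61^2}=\frac{0.2262}{0.3721}<\frac58 .$$
Proposition 4 gives a polytope $P\subset A+A+A$ with
$$\gamma(P^c)\le0.13\Big(1+\frac{10}{11}\Big)=\frac{2.73}{11}<\frac14 .$$

For the dilates we use the usual isoperimetric proof of the Landau–Shepp inequality [LS]. Suppose a half-space $\{y:\langle e,y\rangle\le c\}$ with $|e|=1$ contains $P$. Then $\Phi(c)\ge3/4$, so $c\ge a_0$. It follows that $a_0B\subset P$. For $\Lambda\ge1$, convexity now gives
$$\Lambda P=P+(\Lambda-1)P\supset P+(\Lambda-1)a_0B .$$
By isoperimetry, $\gamma(\Lambda P)\ge\Phi(\Lambda a_0)$. The same bound holds for $-\Lambda P$, so
$$\gamma\big(\Lambda P\cap(-\Lambda P)\big)\ge2\Phi(\Lambda a_0)-1 .$$
This proves Theorem 1, and with it Theorem A. ∎

## 5. A formula for a convex subset

This section is not needed above. If one wants only a convex set, rather than a finite construction of a polytope, the two lemmas give one directly.

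The finite convex functions in $L^2(\gamma)$ form a closed convex cone. Indeed, an $L^2$-convergent sequence has a subsequence converging almost everywhere, and convex functions with finite limits on a dense set converge everywhere to a finite convex function [R, Theorem 10.8]. So every element of $L^2(\gamma)$ has a unique nearest convex function.

**Proposition 5.** *Let $S$ be a Borel set with $\alpha=\gamma(S^c)<1/3$. Let $\varphi$ be the convex function nearest to $\mathbf 1_{S^c}$ in $L^2(\gamma)$. Then the convex set $\{\varphi<1-2\alpha\}$ is contained in $S+S+S$ and has measure at least $1/2$.*

*Proof.* Adding a constant preserves convexity, so $\mathbb E\varphi=\alpha<1-2\alpha$. Kwapień's inequality gives the measure bound.

Suppose $\varphi(x)<b<1-2\alpha$, and take $\ell=\ell_u$ and $\rho=(\ell-\varphi)_+$ from Lemma 3. The function $\varphi+\rho=\max(\varphi,\ell)$ belongs to the cone. The nearest-point property therefore gives $\mathbb E[(\mathbf 1_{S^c}-\varphi)\rho]\le0$. Thus, by (2),
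$$\mathbb E[\rho\mathbf 1_{S^c}]\le\mathbb E[\rho\varphi]\le\mathbb E[\rho\ell]=b\,\mathbb E\rho<(1-2\alpha)\,\mathbb E\rho .$$
So $\mathbb E[\rho\mathbf 1_S]>2\alpha\,\mathbb E\rho$, and Lemma 2 shows that $x\in S+S+S$. ∎
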